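\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\lambda\mathrm{P2}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\UIP}{\mathsf{UIP}}
\newcommand{\isProp}{\mathsf{Prop}}
\newcommand{\isSet}{\mathsf{Set}}
\newcommand{\Resp}{\mathsf{Resp}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\tl}{\mathsf{tl}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\corec}{\mathsf{corec}}
\newcommand{\lift}{\mathsf{lift}}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\out}{\mathsf{out}}
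\newcommand{\suc}{\mathsf{suc}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\three}{\mathbf{3}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}[1]{\lVert #1\rVert}

\title{Definability of Coinductive Types and Quotients\\
in Polymorphic Dependent Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which extensions of second-order dependent type theory $\PP$ are
needed to define coinductive types with a coinduction principle. The known
encodings use four: $\Sigma$-types, identity types, uniqueness of identity
proofs and function extensionality. Geuvers asked which of these are necessary.
We show that streams over sets are definable if and only if function
extensionality is present. M-types over sets, and likewise quotients, are
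definable if and only if both function extensionality and $\Sigma$-types are
present.

Our encodings use neither identity types nor uniqueness of identity proofs, and
they compute by $\beta$-reduction. The negative results cover arbitrary
encodings and hold for the full calculus of constructions. They are obtained from
two realisability models, one in which equality is recursively enumerable and
one in which every type is a semilattice.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In this paper, we settle what must be added to $\PP$ before it can define
coinductive types whose bisimilar elements are provably equal. Polymorphism
alone gives a type of streams with a head, a tail and a corecursor. Its elements
hide a state, however, and the theory cannot prove that two states with the same
behaviour give the same stream. Bronsveld, Geuvers and van der Weide~\cite{BGW}
repair this by a quotient, building on work of Awodey, Frey and
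Speight~\cite{AFS}. The repair uses $\Sigma$-types, identity types, uniqueness
of identity proofs ($\UIP$) and function extensionality ($\Ext$).

Are all four needed, or would a better encoding do with fewer?
Geuvers~\cite{Geuvers26} raised this question, asking in particular about
$\Sigma$-types. He obtained a non-definability result for quotients in plain
$\PP$, and a model in which the standard polymorphic stream type is not final.
This leaves open whether some other type could serve as the streams, and what
happens in the theories between $\PP$ and its full extension.

\paragraph{Contributions}
We answer the question for streams, M-types and quotients, for every combination
of the four extensions (Theorem~\ref{thm:main}). The answer depends on only two
of them.
\begin{center}
\begin{tabular}{l|ccc}
 & streams & M-types & quotients\\ \hline
without $\Ext$ & no & no & no\\
with $\Ext$, without $\Sigma$ & yes & no & no\\
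with $\Ext$ and $\Sigma$ & yes & yes & yes
\end{tabular}
\end{center}
A ``yes'' is an encoding over $\PP$ that uses Leibniz equality only. It requires
the labels of the streams or trees to form a set, in the sense of
Definition~\ref{def:set}. Under $\UIP$ every type is a set. A ``no'' excludes
all encodings, even over the calculus of constructions with identity types and
$\UIP$, and even if the computation rules are only required to be provable.

\paragraph{Related Work}
Restricting a polymorphic encoding to propositions or to sets is a technique
of~\cite{AFS}. Our M-types follow the plan of~\cite{BGW}, which is to divide a
weakly final coalgebra by bisimilarity. The new point there is that the plan can
be carried out without identity types or $\UIP$. For this we take the
characterisation of sets by Kraus, Escard\'o, Coquand and Altenkirch~\cite{KECA}
as a definition, and adapt their version of Hedberg's argument. The construction
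of M-types in~\cite{ACS} defines types by recursion, which $\PP$ cannot do.
Representing streams as functions is classical, see~\cite{Altenkirch}; the
difficulty in our setting is that no type of natural numbers with induction is
given. To state the problem without $\Sigma$-types, we specify coinductive types
by their destructors, as in~\cite{Hagino,BG}.

Our first model is of the kind used in~\cite{SG,Geuvers01,Geuvers26}. The
argument we run in it is related to that of Berger and Setzer~\cite{BS} on the
undecidability of equality for codata, and to Li's results~\cite{Li} on
undefinable quotients in Martin-L\"of type theory. Our second model restricts
the model of partial equivalence relations~\cite{LM} to those closed under
unions. Restricted realisability models were used for independence proofs by
Streicher~\cite{Streicher}.

\paragraph{Outline}
Section~\ref{sec:syntax} fixes the type theories, and Section~\ref{sec:spec}
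specifies the types that we want to define. The encodings are given in
Section~\ref{sec:enc}. Section~\ref{sec:models} introduces the two models, which
Section~\ref{sec:neg} uses to prove the negative results. We conclude in
Section~\ref{sec:concl}. Soundness of the models is proved in the appendix.

\section{The Type Theories}
\label{sec:syntax}

The system $\PP$ is the pure type system with axiom $*:\square$ and rules
$(*,*)$, $(\square,*)$ and $(*,\square)$. The calculus of constructions $\CC$
also has the rule $(\square,\square)$, see~\cite{Barendregt92}. We speak of
\emph{kinds} $K:\square$, \emph{constructors} $P:K$, \emph{types} $A:*$ and
\emph{terms} $t:A$, and we write $\equiv$ for conversion. The connectives
$\bot,\neg,\wedge,\vee,\exists$ have their usual polymorphic definitions. The
symbol $=$ in a type always denotes Leibniz equality,
\[
  (a=a') \;:=\; \Pi P:A\to *.\;P\,a\to P\,a'.
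\]
It is provably an equivalence relation, and it lets us rewrite in any family of
types over $A$.

\begin{definition}[Extensions]
We consider the following additions to $\PP$ and $\CC$.
\begin{description}
\item[$\Sigma$.] For types $A$ and $B$, where $B$ may depend on $x:A$, a type
  $\Sigma x:A.\,B$ with pairs, projections $\pi_1,\pi_2$, their $\beta$-rules,
  and a term $\eta(u):(\pi_1u,\pi_2u)=u$.
\item[$\Id$.] Types $\Id_A(a,a')$ with $\mathsf{refl}:\Id_A(a,a)$ and an
  eliminator $J(P,d,p):P\,a'\,p$ for $d:P\,a\,\mathsf{refl}$ and
  $p:\Id_A(a,a')$, where $P$ is a family of types and $J(P,d,\mathsf{refl})$
  reduces to $d$.
\item[$\UIP$.] In the presence of $\Id$, a term $\mathsf{uip}(p,p'):\Id(p,p')$
  for all $p,p':\Id_A(a,a')$.
\item[$\Ext$.] For terms $f,g:\Pi x:D.\,B$ and $h:\Pi x:D.\;f\,x=g\,x$, a term
  $\mathsf{ext}(h):f=g$. Here $D$ is a type or a kind, so that polymorphic
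  functions are included.
\end{description}
\end{definition}

When $\Id$ is present, $\Id_A(a,a')$ and $a=a'$ imply each other. It then makes
no difference which of them is used in $\Ext$ or in the specifications below.

\begin{definition}[Propositions and Sets]
\label{def:set}
For a type $A$ and $a,a':A$, put
\begin{align*}
 \isProp(A) &:= \Pi x,y:A.\;x=y, &
 \tr{A} &:= \Pi Z:*.\;\isProp(Z)\to(A\to Z)\to Z,\\
 (a\approx a') &:= \tr{a=a'}, &
 \isSet(A) &:= \Pi x,y:A.\;x\approx y\to x=y.
\end{align*}
We call $A$ a \emph{proposition} if $\isProp(A)$ is inhabited, and a \emph{set}
if $\isSet(A)$ is inhabited.
\end{definition}

There is a map $A\to\tr A$. When proving a proposition, we may use a hypothesis
$\tr A$ as if it were $A$.

\begin{example}
Under $\UIP$ the type $\Id_A(x,y)$ is a proposition. Hence $x\approx y$ implies
$\Id_A(x,y)$, which implies $x=y$. So every type is a set.
\end{example}

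\section{Specifications}
\label{sec:spec}

The next three definitions say what counts as an encoding. They place no
restriction on the shape of the encoding, and they make sense in plain $\PP$.

\begin{definition}[Streams]
\label{def:stream}
A \emph{stream type} over $A$ is a type $S$ with terms
\[
 \hd:S\to A,\qquad \tl:S\to S,\qquad
 \corec:\Pi X:*.\;(X\to A)\to(X\to X)\to X\to S,
\]
and proofs of the following two statements.
\begin{enumerate}
\item For all $X,h,t,x$, the function $f:=\corec\,X\,h\,t$ satisfies
  $\hd(f\,x)=h\,x$ and $\tl(f\,x)=f(t\,x)$.
\item \emph{Coinduction.} For all $R:S\to S\to *$, if $R\,s\,s'$ always implies
  $\hd\,s=\hd\,s'$ and always implies $R\,(\tl\,s)\,(\tl\,s')$, then $R\,s\,s'$
  always implies $s=s'$.
\end{enumerate}
\end{definition}

A \emph{container} is a type $A$ of labels with a family $B:A\to*$ of arities.
A \emph{coalgebra} for it is a type $X$ with $s:X\to A$ and
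$c:\Pi x:X.\,B(s\,x)\to X$. For $R:X\to Y\to*$, let $K$ be the kind
$\Pi a:A.\,(B\,a\to X)\to\Pi a':A.\,(B\,a'\to Y)\to *$, and define the
\emph{lifting} $\widetilde R:K$ by
\[
 \widetilde R\,a\,g\,a'\,g' := \Pi P:K.\;
 \bigl(\Pi a_1,g_1,g_1'.\;(\Pi b:B\,a_1.\;R\,(g_1b)\,(g_1'b))
   \to P\,a_1\,g_1\,a_1\,g_1'\bigr)\to P\,a\,g\,a'\,g'.
\]
It expresses that the labels agree and that corresponding children are related
by $R$.

\begin{definition}[M-Types]
\label{def:M}
An \emph{M-type} for $(A,B)$ is a coalgebra $(M,\sh,\ch)$ with a term $\corec$
that sends each coalgebra $(X,s,c)$ to a function $X\to M$, and proofs of the
following two statements.
\begin{enumerate}
\item For all $X,s,c,x$ we have
  $\widetilde G\,(s\,x)\,(c\,x)\,(\sh(f\,x))\,(\ch(f\,x))$, where
  $f:=\corec\,X\,s\,c$ and $G\,y\,m:=(f\,y=m)$.
\item \emph{Coinduction.} For all $R:M\to M\to*$, if $R\,m\,m'$ always implies
  $\widetilde R\,(\sh\,m)\,(\ch\,m)\,(\sh\,m')\,(\ch\,m')$, then $R\,m\,m'$
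  always implies $m=m'$.
\end{enumerate}
\end{definition}

\begin{definition}[Quotients]
\label{def:quot}
Let $R:W\to W\to *$, and put $\Resp(f):=\Pi w,w'.\;R\,w\,w'\to f\,w=f\,w'$.
A \emph{quotient} of $W$ by $R$ is a set $Q$ with terms
\[
 q:W\to Q,\qquad
 \lift:\Pi Z:*.\;\isSet(Z)\to\Pi f:W\to Z.\;\Resp(f)\to Q\to Z,
\]
and proofs of the following two statements.
\begin{enumerate}
\item $\Resp(q)$, and $\lift\,Z\,\sigma\,f\,r\,(q\,w)=f\,w$ for all arguments.
\item \emph{Induction.} For all families of propositions $P:Q\to*$, if
  $\Pi w.\,P(q\,w)$ then $\Pi u.\,P\,u$.
\end{enumerate}
\end{definition}

A theory \emph{has streams} if it has a stream type over $A$ in the context
$A:*,\ \sigma:\isSet(A)$. It \emph{has M-types} if it has an M-type for $(A,B)$
in the context $A:*,\ \sigma:\isSet(A),\ B:A\to*$. It \emph{has quotients} if it
has a quotient of $W$ by $R$ in the context $W:*,\ R:W\to W\to *$.

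\section{Encodings}
\label{sec:enc}

All reasoning in this section is internal, and $\Ext$ is assumed throughout.

\begin{lemma}
\label{lem:pi}
A product $\Pi x:D.\,B$ of propositions is a proposition, and a product of sets
is a set. In particular, $\tr A$ is a proposition.
\end{lemma}
\begin{proof}
Two elements of a product of propositions agree pointwise, so they are equal by
$\Ext$. This applies to $\tr A$, because its final type $Z$ is under the
hypothesis $\isProp(Z)$. Now let $f\approx g$ in a product of sets. For each
$x$, the type $f\,x\approx g\,x$ is a proposition that follows from $f=g$, so it
holds. Hence $f\,x=g\,x$ for all $x$, and $f=g$ by $\Ext$.
\end{proof}

\begin{example}
\label{ex:two}
The type $\two:=\Pi Z:*.\;\isSet(Z)\to Z\to Z\to Z$ is a set. It has the elements
$\mathsf t_i:=\lambda Z\,\sigma\,z_0\,z_1.\;z_i$ for $i=0,1$.
\end{example}

\subsection{Streams}

A stream should be a function on the natural numbers. The usual way to get
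induction for polymorphic numerals is to pair them with a proof, which needs a
$\Sigma$-type. But a stream only consumes numbers, so it can take the numeral
and the proof as two arguments. We must then ensure that it cannot depend on the
proof.

\begin{theorem}
\label{thm:streams}
$\PP+\Ext$ has streams, and their computation rules hold by conversion.
\end{theorem}
\begin{proof}
Define
\begin{align*}
 N &:= \Pi Z:*.\;\isSet(Z)\to Z\to(Z\to Z)\to Z,\\
 0 &:= \lambda Z\,\sigma\,z\,f.\;z,\qquad\qquad
 \suc\,n := \lambda Z\,\sigma\,z\,f.\;f\,(n\,Z\,\sigma\,z\,f),\\
 \St(n) &:= \Pi P:N\to*.\;(\Pi m.\,\isProp(P\,m))\to P\,0\to
   (\Pi m.\,P\,m\to P(\suc\,m))\to P\,n.
\end{align*}
By Lemma~\ref{lem:pi}, $\St(n)$ is a proposition. There are evident terms
$p_0:\St(0)$ and $p_1:\Pi n.\,\St(n)\to\St(\suc\,n)$. Let $A$ be a set. For any
type $X$, Lemma~\ref{lem:pi} gives a term $\sigma_X:\isSet(X\to A)$. Put
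\begin{align*}
 S &:= \Pi n:N.\;\St(n)\to A,\\
 \hd\,s &:= s\,0\,p_0,\\
 \tl\,s &:= \lambda n\,p.\;s\,(\suc\,n)\,(p_1\,n\,p),\\
 \corec\,X\,h\,t\,x &:= \lambda n\,p.\;
    n\,(X\to A)\,\sigma_X\,h\,(\lambda g\,y.\;g\,(t\,y))\,x.
\end{align*}
The iteration takes place in $X\to A$, so $X$ need not be a set. Both equations
of Definition~\ref{def:stream} hold by $\beta$-reduction.

Let $R$ satisfy the hypotheses of coinduction, and consider the propositions
\[
 P(n) := \bigl\lVert\,\exists p:\St(n).\;
   \Pi s,s':S.\;R\,s\,s'\to s\,n\,p=s'\,n\,p\,\bigr\rVert.
\]
The proof $p_0$ witnesses $P(0)$, since related streams have equal heads. If $p$
witnesses $P(n)$, then $p_1\,n\,p$ witnesses $P(\suc\,n)$: given $R\,s\,s'$, apply
the hypothesis on $p$ to $\tl\,s$ and $\tl\,s'$. Thus $\St(n)$ implies $P(n)$.

Now suppose $R\,s\,s'$, and let $n:N$ and $p:\St(n)$. To prove the proposition
$s\,n\,p\approx s'\,n\,p$, we may take a witness $p'$ of $P(n)$. Then
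$s\,n\,p'=s'\,n\,p'$, and $p'=p$ because $\St(n)$ is a proposition. So
$s\,n\,p\approx s'\,n\,p$ holds. Since $A$ is a set, we get $s\,n\,p=s'\,n\,p$, and
two uses of $\Ext$ give $s=s'$.
\end{proof}

\subsection{Quotients}

For the rest of this section we also assume $\Sigma$.

\begin{lemma}
\label{lem:sub}
Let $C:A\to *$ be a family of propositions and $u,v:\Sigma x:A.\,C\,x$. If
$\pi_1u=\pi_1v$, then $u=v$.
\end{lemma}
\begin{proof}
The predicate $y\mapsto\Pi d:C\,y.\;u=(y,d)$ holds at $\pi_1u$, by $\eta$ and
because $\pi_2u=d$. So it holds at $\pi_1v$, and $u=(\pi_1v,\pi_2v)=v$.
\end{proof}

\begin{theorem}
\label{thm:quot}
$\PP+\Ext+\Sigma$ has quotients, and the equation for $\lift$ holds by conversion.
\end{theorem}
\begin{proof}
We take the image of $W$ in a polymorphic type:
\begin{align*}
 Q_0 &:= \Pi Z:*.\;\isSet(Z)\to\Pi f:W\to Z.\;\Resp(f)\to Z, &
 q_0\,w &:= \lambda Z\,\sigma\,f\,r.\;f\,w,\\
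 Q &:= \Sigma x:Q_0.\;\tr{\exists w.\;q_0\,w=x}, &
 \lift\,Z\,\sigma\,f\,r\,u &:= \pi_1u\,Z\,\sigma\,f\,r.
\end{align*}
Let $q\,w$ be $q_0\,w$ paired with the evident proof. Then
$\lift\,Z\,\sigma\,f\,r\,(q\,w)\equiv f\,w$. By Lemma~\ref{lem:pi}, $Q_0$ is a
set. If $R\,w\,w'$, then $q_0\,w$ and $q_0\,w'$ agree on all arguments, so
$\Resp(q_0)$ follows by $\Ext$. By Lemma~\ref{lem:sub}, $Q$ is therefore a set and
$\Resp(q)$ holds. For induction, let $u:Q$. Since $P\,u$ is a proposition,
$\pi_2u$ lets us assume $q_0\,w=\pi_1u$ for some $w$. Then $q\,w=u$ by
Lemma~\ref{lem:sub}, and $P\,u$ follows from $P(q\,w)$.
\end{proof}

\subsection{M-Types}

We need sets to be closed under $\Sigma$. The usual proof uses the eliminator
$J$. With Leibniz equality we know nothing about the function that transports
along a given proof, so we transport a proof of its injectivity along with it.

\begin{lemma}
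\label{lem:sigma}
If $A$ is a set and $C:A\to*$ is a family of sets, then $\Sigma x:A.\,C\,x$ is a set.
\end{lemma}
\begin{proof}
Fix $u:\Sigma x:A.\,C\,x$, and put $a:=\pi_1u$ and $c:=\pi_2u$. The family
\[
 y\;\mapsto\;\Sigma \tau:C\,y\to C\,a.\;\;\Pi d,d'.\;\tau\,d=\tau\,d'\to d=d'
\]
is inhabited at $a$ by the identity. As $A$ is a set, each $e:a\approx y$ yields a
proof of $a=y$, and hence an injection $\tau_{y,e}:C\,y\to C\,a$. Fix
$e_0:a\approx a$, and define the propositions
\[
 H(v) := \Pi e:a\approx\pi_1v.\;\;\tau_{\pi_1v,\,e}(\pi_2v)\approx\tau_{a,e_0}(c).
\]
We have $H(u)$, since every $e:a\approx a$ equals $e_0$. Next, the predicate
\begin{equation}
\label{eq:H}
 y\;\mapsto\;\Pi d:C\,y.\;H((y,d))\to u=(y,d)
\end{equation}
holds at $a$. Indeed, $H((a,d))$ gives $\tau_{a,e_0}(d)\approx\tau_{a,e_0}(c)$.
Since $C\,a$ is a set and $\tau_{a,e_0}$ is injective, we get $d=c$, so
$u=(a,d)$ by $\eta$.

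Now suppose $u\approx v$. Then $H(v)$ holds, as it is a proposition that follows
from $u=v$. Likewise $a\approx\pi_1v$, and therefore $a=\pi_1v$. So \eqref{eq:H}
holds at $\pi_1v$, which gives $u=(\pi_1v,\pi_2v)=v$.
\end{proof}

Fix a container $(A,B)$. We use the abbreviations
\begin{align*}
 FX &:= \Sigma a:A.\;(B\,a\to X),\qquad\qquad
 Ff\,u := (\pi_1u,\;\lambda b.\,f(\pi_2u\,b)),\\
 \overline R\,u\,v &:= \exists a,g,g'.\;\;u=(a,g)\;\wedge\;v=(a,g')\;\wedge\;
    \Pi b.\,R\,(g\,b)\,(g'\,b).
\end{align*}
The operation $R\mapsto\overline R$ is monotone.

\begin{lemma}
\label{lem:lifting}
\begin{enumerate}
\item $\widetilde R\,(\pi_1u)\,(\pi_2u)\,(\pi_1v)\,(\pi_2v)$ implies
  $\overline R\,u\,v$.
\item If $R$ is equality, then $\overline R\,u\,v$ implies $u=v$.
\item Let $f:X\to Y$ and $R'\,x\,x':=R\,(f\,x)\,(f\,x')$. Then
  $\overline{R'}\,u\,v$ holds if and only if $\overline R\,(Ff\,u)\,(Ff\,v)$.
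\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $P\,a\,g\,a'\,g':=\overline R\,(a,g)\,(a',g')$ in the definition of
$\widetilde R$, and use $\eta$. Part (2) follows from $\Ext$. In (3), the
direction from left to right follows by applying $Ff$ to both equations. For the
converse, suppose that $Ff\,u=(a,g)$ and $Ff\,v=(a,g')$, with $R\,(g\,b)\,(g'\,b)$
for all $b$. Consider the following predicate on $FY$:
\[
 z\;\mapsto\;\exists h:B(\pi_1z)\to X.\;\;u=(\pi_1z,h)\;\wedge\;
    \Pi b.\;f(h\,b)=\pi_2z\,b.
\]
It holds at $Ff\,u$, with $h:=\pi_2u$. So it holds at $(a,g)$, that is, $u=(a,h)$
for some $h$ with $f(h\,b)=g\,b$ for all $b$. In the same way $v=(a,h')$ with
$f(h'\,b)=g'\,b$. Then $R'\,(h\,b)\,(h'\,b)$ for all $b$.
\end{proof}

\begin{theorem}
\label{thm:M}
$\PP+\Ext+\Sigma$ has M-types, and their computation rules hold by conversion.
\end{theorem}
\begin{proof}
Let $A$ be a set. We start from the weakly final coalgebra
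\begin{align*}
 W &:= \Pi Z:*.\;(\Pi X:*.\;(X\to FX)\to X\to Z)\to Z,\\
 \pack\,X\,\xi\,x &:= \lambda Z\,k.\;k\,X\,\xi\,x,\\
 \delta\,w &:= w\,(FW)\,\bigl(\lambda X\,\xi\,x.\;F(\pack\,X\,\xi)\,(\xi\,x)\bigr).
\end{align*}
Call $R:W\to W\to*$ a bisimulation if $R\,w\,w'$ always implies
$\overline R\,(\delta\,w)\,(\delta\,w')$. Write $w\sim w'$ if some bisimulation
relates $w$ and $w'$. By monotonicity, $\sim$ is itself a bisimulation. Let
$q:W\to M$ be the quotient by $\sim$ from Theorem~\ref{thm:quot}.

If $w\sim w'$, then $\delta\,w$ and $\delta\,w'$ are related by the lifting of
$\sim$, and hence by the lifting of the relation $q\,x=q\,x'$. By parts (3) and
(2) of Lemma~\ref{lem:lifting}, $Fq\,(\delta\,w)=Fq\,(\delta\,w')$. The type $FM$
is a set by Lemmas~\ref{lem:pi} and~\ref{lem:sigma}. So $\lift$ gives
$\out:M\to FM$ with
\[
 \out(q\,w)\equiv Fq\,(\delta\,w).
\]
Put $\sh\,m:=\pi_1(\out\,m)$ and $\ch\,m:=\pi_2(\out\,m)$, and let
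\[
 \corec\,X\,s\,c\,x := q\bigl(\pack\,X\,(\lambda y.\,(s\,y,c\,y))\,x\bigr).
\]
For $f:=\corec\,X\,s\,c$ we compute $\sh(f\,x)\equiv s\,x$ and
$\ch(f\,x)\equiv\lambda b.\,f(c\,x\,b)$. This gives the first statement of
Definition~\ref{def:M}.

Let $R$ satisfy the hypothesis of coinduction, and put
$R'\,w\,w':=R\,(q\,w)\,(q\,w')$. By Lemma~\ref{lem:lifting}(1), $R'\,w\,w'$ implies
$\overline R\,(Fq\,(\delta\,w))\,(Fq\,(\delta\,w'))$. By part (3), $R'$ is thus a
bisimulation, and so $R\,(q\,w)\,(q\,w')$ implies $q\,w=q\,w'$. The types
$R\,m\,m'\to m\approx m'$ are propositions, so quotient induction on $m$ and $m'$
proves all of them. Since $M$ is a set, $R\,m\,m'$ implies $m=m'$.
\end{proof}

\section{Two Realisability Models}
\label{sec:models}

Both models interpret terms in a model $\mathbb D$ of the untyped
$\lambda$-calculus, and types as partial equivalence relations (PERs) on
$\mathbb D$. For a PER $A$ we write $d\sim_A d'$ for $(d,d')\in A$, and $|A|$ for
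$\{d\mid d\sim_Ad\}$. Let $\II:=\lambda x.\,x$. For a statement $\varphi$, the PER
$[\varphi]$ is $\{(\II,\II)\}$ if $\varphi$ holds, and empty otherwise.

\begin{definition}[The Models]
\begin{itemize}
\item In the \emph{intensional model} $\mathcal I$, the set $\mathbb D$ consists
  of the open untyped $\lambda$-terms modulo $\beta$. A PER is \emph{admissible}
  if it is contained in the identity relation. We let $E$ be the identity
  relation on $\mathbb D$.
\item In the \emph{join model} $\mathcal J$, the set $\mathbb D$ is the graph
  model $\mathcal P\omega$~\cite{Scott}. A PER $A$ is \emph{admissible} if
  $d\sim_Ad'$ and $e\sim_Ae'$ imply $d\cup e\sim_Ad'\cup e'$. We let
  $E:=\mathbb D\times\mathbb D$.
\end{itemize}
\end{definition}

We use three standard facts about $\mathcal P\omega$,
see~\cite[\S18.1]{Barendregt84}. Application is Scott continuous, and so
monotone, in both arguments. It satisfies $(f\cup g)\,d=f\,d\cup g\,d$. Finally,
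every Scott continuous function $\mathbb D\to\mathbb D$ is of the form
$d\mapsto f\,d$.

\begin{definition}[Interpretation]
The \emph{erasure} of a term drops all annotations, as well as all abstractions
over and applications to constructors. It sends pairs and projections to
$\langle d,e\rangle:=\lambda k.\,k\,d\,e$ and its projections, and $J(P,d,p)$ to the
erasure of $d$. The terms $\mathsf{refl}$, $\eta(u)$, $\mathsf{uip}(p,p')$ and
$\mathsf{ext}(h)$ are sent to $\II$. For a valuation $\rho$, we let
$\sem t_\rho\in\mathbb D$ be the value of the erasure of $t$.

The kind $*$ denotes the set of admissible PERs, and $\Pi\alpha:K.\,L$ denotes
the set-theoretic dependent product. The kind $\Pi x:A.\,K$ denotes the set of
dependent functions on $|\sem A_\rho|$ that take equal values at related
arguments. Abstraction and application of constructors are set-theoretic. Types
are interpreted by
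\begin{align*}
 \sem{\Pi x:A.\,B}_\rho &:= \{(f,f')\in E\mid
   (f\,d,f'\,d')\in\sem B_{\rho[x\mapsto d]}\text{ for all }(d,d')\in\sem A_\rho\},\\
 \sem{\Pi\alpha:K.\,B}_\rho &:= \textstyle\bigcap_{P\in\sem K_\rho}
   \sem B_{\rho[\alpha\mapsto P]},\\
 \sem{\Id_A(a,a')}_\rho &:= \bigl[(\sem a_\rho,\sem{a'}_\rho)\in\sem A_\rho\bigr].
\end{align*}
In $\mathcal I$ only, $\sem{\Sigma x:A.\,B}_\rho$ is the identity relation on the
pairs $\langle d,e\rangle$ with $d\in|\sem A_\rho|$ and
$e\in|\sem B_{\rho[x\mapsto d]}|$.
\end{definition}

\begin{proposition}[Soundness]
\label{prop:sound}
$\mathcal I$ is a model of $\CC+\Id+\UIP+\Sigma$, and $\mathcal J$ is a model of
$\CC+\Id+\UIP+\Ext$. That is, if $\Gamma\vdash t:A$ and $\rho$ is a valuation of
$\Gamma$, then $\sem A_\rho$ is admissible and $\sem t_\rho\in|\sem A_\rho|$.
\end{proposition}

The proof is in Appendix~\ref{app:sound}. From now on we omit the brackets, and
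we use the type formers directly on admissible PERs.

\begin{lemma}
\label{lem:logic}
The following holds in both models, for every admissible $A$.
\begin{enumerate}
\item For $a,a'\in|A|$, the PER $(a=a')$ is non-empty if and only if
  $a\sim_Aa'$. In that case it contains $(\II,\II)$.
\item The element $\sigma_0:=\lambda x\,y\,e.\,\II$ lies in $|\isSet(A)|$.
\item If $\widetilde R\,a\,g\,a'\,g'$ is non-empty, then $a\sim_Aa'$ and
  $R\,(g\,b)\,(g'\,b)$ is non-empty for all $b\in|B\,a|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $a\sim_Aa'$, then $P\,a$ and $P\,a'$ coincide for every $P$. For the
converse, take $P\,x:=[a\sim_Ax]$.

(2) If a PER $C$ is empty, then so is $\tr C$, as we see by taking
$Z:=\emptyset$. So an element of $x\approx y$ exists only if $x\sim_Ay$, and (1)
applies.

(3) Let $P\,a\,g\,a'\,g':=[\varphi]$, where $\varphi$ is the claimed conclusion.
This family takes equal values at related arguments, and
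$\lambda a\,g\,g'\,h.\,\II$ inhabits the premise in the definition of
$\widetilde R$.
\end{proof}

We can now read the specifications externally. A relation on $|A|$ is
\emph{invariant} if it is closed under $\sim_A$ in each argument.

\begin{lemma}
\label{lem:external}
In both models, the interpretation of an encoding has the following properties.
\begin{enumerate}
\item \emph{Streams.} Let $X$ be admissible, $h\in|X\to A|$, $t\in|X\to X|$ and
  $f:=\corec\,h\,t$. Then $f\in|X\to S|$, and for $x\in|X|$ we have
  $\hd(f\,x)\sim_Ah\,x$ and $\tl(f\,x)\sim_Sf(t\,x)$. If $\varphi$ is an invariant
  relation on $|S|$ such that $\varphi(s,s')$ implies $\hd\,s\sim_A\hd\,s'$ and
  $\varphi(\tl\,s,\tl\,s')$, then $\varphi\subseteq S$.
\item \emph{M-types.} Let $(X,s,c)$ be a coalgebra in the model and
  $f:=\corec\,s\,c$. Then $f\in|X\to M|$, and for $x\in|X|$ we have
  $\sh(f\,x)\sim_As\,x$, as well as $\ch\,(f\,x)\,b\sim_Mf(c\,x\,b)$ for all
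  $b\in|B(s\,x)|$. If $\varphi$ is an invariant relation on $|M|$ such that
  $\varphi(m,m')$ implies $\sh\,m\sim_A\sh\,m'$ and
  $\varphi(\ch\,m\,b,\ch\,m'\,b)$ for all $b\in|B(\sh\,m)|$, then
  $\varphi\subseteq M$.
\item \emph{Quotients.} Say that $f\in|W\to Z|$ respects $R$ if
  $f\,w\sim_Zf\,w'$ whenever $R\,w\,w'$ is non-empty. Then $q$ respects $R$. For
  every admissible $Z$ and every $f$ that respects $R$, there is
  $\bar f\in|Q\to Z|$ with $\bar f(q\,w)\sim_Zf\,w$ for all $w\in|W|$. Every
  element of $|Q|$ is related to $q\,w$ for some $w\in|W|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equations follow from soundness and parts (1) and (3) of
Lemma~\ref{lem:logic}. For the two coinduction statements, take
$R\,x\,y:=[\varphi(x,y)]$. For streams, both hypotheses on $R$ are inhabited by
$\lambda s\,s'\,r.\,\II$. For M-types, the hypothesis is inhabited by
\[
 \lambda m\,m'\,r\,k.\;\;k\,(\sh\,m)\,(\ch\,m)\,(\ch\,m')\,(\lambda b.\,\II),
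\]
because $B$ and $P$ do not distinguish the related labels $\sh\,m$ and
$\sh\,m'$. In (3), put $\bar f:=\lift\,\sigma_0\,f\,(\lambda w\,w'\,r.\,\II)$. For the
last claim, apply quotient induction to
$P\,u:=[u\sim_Qq\,w\text{ for some }w\in|W|]$. Its two premises are inhabited by
$\lambda u\,x\,y.\,\II$ and $\lambda w.\,\II$.
\end{proof}

\section{Non-Definability}
\label{sec:neg}

\subsection{Without Function Extensionality}

By Lemma~\ref{lem:external}, coinduction in the model applies to all true
bisimulations, whether or not they are provable. In $\mathcal I$, equality is
$\beta$-conversion and hence recursively enumerable. These two facts are
incompatible.

Let $\Nat:=\Pi Z:*.\;(Z\to Z)\to Z\to Z$.

\begin{theorem}
\label{thm:noext}
Let $A$ be a closed type with two closed terms whose erasures are not
$\beta$-convertible, such as the Church Booleans. Alternatively, let $A$ be the
variable in the context $A:*,\ \sigma:\isSet(A)$. Then $\CC+\Id+\UIP+\Sigma$ has
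\begin{enumerate}
\item no stream type over $A$,
\item no M-type for the container $(A,\lambda a.\,A)$, and
\item no quotient of $\Nat\to A$ by $R\,g\,g':=\Pi n:\Nat.\;g\,n=g'\,n$.
\end{enumerate}
\end{theorem}
\begin{proof}
We work in $\mathcal I$. Let $X$ be the identity relation on the untyped Church
numerals $\bar n$, and let $\mathsf{succ}$ be their successor. If $A$ is a
variable, interpret it by $X$, and $\sigma$ by $\sigma_0$. In either case $|A|$
has two distinct elements $a_0,a_1$. Since recursive functions are
$\lambda$-definable, we can compute from each Turing machine $e$ a term $h_e$
with
\[
 h_e\,\bar n=_\beta
 \begin{cases} a_1&\text{if $e$ halts within $n$ steps,}\\
               a_0&\text{otherwise.}\end{cases}
\]
Then $h_e\in|X\to A|$. Fix a machine $e_0$ that does not halt. From each of the
three encodings we shall compute terms $u_e$ such that
\begin{equation}
\label{eq:halt}
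 u_e=_\beta u_{e_0}\quad\Longleftrightarrow\quad e\text{ does not halt.}
\end{equation}
This is a contradiction, since only the left side is recursively enumerable.

(1) Put $u_{e,n}:=\corec\,h_e\,\mathsf{succ}\,\bar n$ and $u_e:=u_{e,0}$. By
Lemma~\ref{lem:external}, $\hd\,u_{e,n}=_\beta h_e\,\bar n$ and
$\tl\,u_{e,n}=_\beta u_{e,n+1}$. If $e$ does not halt, then the relation
$\{(u_{e,n},u_{e_0,n})\mid n\in\omega\}$ satisfies the hypothesis on $\varphi$ in
that lemma, so $u_e=_\beta u_{e_0}$. Conversely, suppose $u_e=_\beta u_{e_0}$.
Applying $\tl$ $n$ times and then $\hd$ gives $h_e\,\bar n=_\beta a_0$ for every
$n$, so $e$ does not halt.

(2) Put $u_{e,n}:=\corec\,h_e\,(\lambda x\,b.\,\mathsf{succ}\,x)\,\bar n$. Then
$\sh\,u_{e,n}=_\beta h_e\,\bar n$, and $\ch\,u_{e,n}\,b=_\beta u_{e,n+1}$ for every
$b\in|A|$. The argument of (1) applies, with $b:=a_0$ in the converse direction.

(3) For $d\in|\Nat|$, taking $Z:=X$ shows that $d\,\mathsf{succ}\,\bar 0\in|X|$.
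Hence $g_e:=\lambda d.\,h_e(d\,\mathsf{succ}\,\bar 0)$ lies in $|\Nat\to A|$. Put
$u_e:=q\,g_e$. If $e$ does not halt, then $\lambda d.\,\II$ inhabits
$R\,g_e\,g_{e_0}$, so $u_e=_\beta u_{e_0}$. For the converse, note that
$\lambda g.\,g\,\bar n$ respects $R$ and therefore factors through $q$. So
$u_e=_\beta u_{e_0}$ implies $h_e\,\bar n=_\beta a_0$ for every $n$. This proves
\eqref{eq:halt} in all three cases.
\end{proof}

\subsection{Without $\Sigma$-Types}

In $\mathcal J$, any two elements of a type have a union in that type, and all
functions are monotone. We give a container and a relation for which such a
union cannot exist. In the container, the union of two leaves must be an inner
node, and no label is available for its child.

\begin{theorem}
\label{thm:nosigmaM}
$\CC+\Id+\UIP+\Ext$ has no M-type for the container with labels $\two$ and arities
$B\,a:=\neg(a=\mathsf t_0\vee a=\mathsf t_1)$.
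\end{theorem}
\begin{proof}
We work in $\mathcal J$. For $a\in\mathbb D$ put
$o(a):=a\,\sigma_0\,\{0\}\,\{1\}$. The function $o$ is monotone, and
$o(\mathsf t_i)=\{i\}$. The identity relation on $\{\{0\},\{1\},\{0,1\}\}$ is
admissible. Taking it for $Z$ in the definition of $\two$, we find that
\begin{equation}
\label{eq:o}
 a\sim_\two a'\quad\Longrightarrow\quad o(a)=o(a')\neq\emptyset.
\end{equation}
By Lemma~\ref{lem:logic}(1), $B\,a$ is empty if $a$ is related to $\mathsf t_0$ or
$\mathsf t_1$. Otherwise the disjunction is empty, and $B\,a$ is
$\mathbb D\times\mathbb D$. By \eqref{eq:o}, the second case applies to every
$a\in|\two|$ with $o(a)\supseteq\{0,1\}$.

Suppose that $M$ is an M-type. For $i=0,1$, let $f_i$ be the corecursive map from
the coalgebra $(\two,\ \II,\ \lambda x\,b.\,\mathsf t_i)$. By
Lemma~\ref{lem:external}, for $x\in|\two|$ we have
\begin{equation}
\label{eq:fi}
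 \sh(f_i\,x)\sim_\two x,\qquad
 \ch\,(f_i\,x)\,b\sim_M f_i\,\mathsf t_i\quad\text{for all }b\in|B\,x|.
\end{equation}
Since $B\,\mathsf t_j$ is empty, coinduction relates any two elements whose labels
are related to $\mathsf t_j$. So $f_0\,\mathsf t_j\sim_Mf_1\,\mathsf t_j$ for
$j=0,1$. Put $m_i:=f_i\,\mathsf t_0\cup f_i\,\mathsf t_1$. As $M$ is admissible,
$m_0\sim_Mm_1$.

By monotonicity, \eqref{eq:o} and \eqref{eq:fi}, the set $o(\sh\,m_i)$ contains
both $0$ and $1$. Hence $\II\in|B(\sh\,m_i)|$, and
$\ch\,m_0\,\II\sim_M\ch\,m_1\,\II$. By \eqref{eq:o}, the set
\[
 v:=o\bigl(\sh(\ch\,m_0\,\II)\bigr)=o\bigl(\sh(\ch\,m_1\,\II)\bigr)
\]
is non-empty.

Now let $x:=\mathsf t_0\cup\mathsf t_1$. Then $x\in|\two|$ and
$o(x)\supseteq\{0,1\}$, so $\II\in|B\,x|$. Moreover $m_i\subseteq f_i\,x$. Using
monotonicity and then \eqref{eq:fi}, we obtain
\[
 v\;\subseteq\;o\bigl(\sh(\ch\,(f_i\,x)\,\II)\bigr)
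  \;=\;o\bigl(\sh(f_i\,\mathsf t_i)\bigr)\;=\;\{i\}.
\]
This holds for both $i=0$ and $i=1$. So $v$ is empty, a contradiction.
\end{proof}

For quotients it is enough to identify two elements. Let
$\three:=\Pi Z:*.\;Z\to Z\to Z\to Z$, with the three projections $k_0,k_1,k_2$.

\begin{theorem}
\label{thm:nosigmaQ}
$\CC+\Id+\UIP+\Ext$ has no quotient of $\three$ by
$R\,w\,w':=(w=k_0\wedge w'=k_1)$.
\end{theorem}
\begin{proof}
We work in $\mathcal J$, and suppose that $Q$ is such a quotient. Put
$o(w):=w\,\{0\}\,\{1\}\,\{2\}$. Then $o$ is Scott continuous, it preserves binary
unions, and $o(k_i)=\{i\}$. The identity relation $\Delta$ on $\mathbb D$ is
admissible, so $o$ takes equal values on related elements of $\three$.

Let $\varphi$ be one of the four conditions
\[
 \text{``$0\in v$ or $1\in v$''},\qquad \text{``$2\in v$''},\qquad
 \text{``$\{0,2\}\subseteq v$''},\qquad \text{``$\{1,2\}\subseteq v$''}.
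\]
Consider the function that sends $w$ to $\omega$ if $o(w)$ satisfies $\varphi$,
and to $\emptyset$ otherwise. It is Scott continuous, so it is given by some
$f_\varphi\in|\three\to\Delta|$. None of the conditions separates $\{0\}$ from
$\{1\}$, so $f_\varphi$ respects $R$. Lemma~\ref{lem:external} gives
$\bar f_\varphi\in|Q\to\Delta|$ with $\bar f_\varphi(q\,w)=f_\varphi\,w$ for all
$w\in|\three|$.

Put $j_i:=q\,k_i\cup q\,k_2$ for $i=0,1$. Since $q\,k_0\sim_Qq\,k_1$ and $Q$ is
admissible, $j_0\sim_Qj_1$. By Lemma~\ref{lem:external}, both are related to
$q\,w$ for some $w\in|\three|$. Thus $\bar f_\varphi\,j_i=f_\varphi\,w$. The set
$j_i$ contains $q\,k_i$ and $q\,k_2$, and is contained in $q(k_i\cup k_2)$.
Applying the monotone function $\bar f_\varphi$ yields
\[
 f_\varphi\,k_i\,\cup\, f_\varphi\,k_2\;\subseteq\;f_\varphi\,w\;\subseteq\;
 f_\varphi(k_i\cup k_2)\qquad(i=0,1).
\]
By the left inclusion, $o(w)$ satisfies the first two conditions. So
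$\{l,2\}\subseteq o(w)$ for some $l\in\{0,1\}$. For this last condition and
$i:=1-l$, the right inclusion gives
$\{l,2\}\subseteq o(k_{1-l}\cup k_2)=\{1-l,2\}$, which is false.
\end{proof}

\subsection{The Classification}

\begin{theorem}
\label{thm:main}
Let $T$ be $\PP$ or $\CC$, extended by any combination of $\Sigma$, $\Id$, $\UIP$
and $\Ext$, where $\UIP$ comes only with $\Id$.
\begin{enumerate}
\item $T$ has streams if and only if it includes $\Ext$.
\item $T$ has M-types if and only if it includes $\Ext$ and $\Sigma$.
\item $T$ has quotients if and only if it includes $\Ext$ and $\Sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
The stated extensions suffice by Theorems~\ref{thm:streams}, \ref{thm:quot}
and~\ref{thm:M}. If $T$ lacks $\Ext$, it is contained in $\CC+\Id+\UIP+\Sigma$.
Any of the three type formers could then be instantiated to contradict
Theorem~\ref{thm:noext}. If $T$ includes $\Ext$ but lacks $\Sigma$, it is
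contained in $\CC+\Id+\UIP+\Ext$, and $\two$ is a set in $T$ by
Example~\ref{ex:two}. M-types or quotients in $T$ would then contradict
Theorem~\ref{thm:nosigmaM} or Theorem~\ref{thm:nosigmaQ}.
\end{proof}

\section{Conclusion}
\label{sec:concl}

We have classified the extensions of $\PP$ and $\CC$ by $\Sigma$, $\Id$, $\UIP$
and $\Ext$ in which streams, M-types and quotients can be defined. Function
extensionality is needed for all three. It suffices for streams, whose positions
are fixed in advance. General M-types, in which the positions depend on the
labels, also need $\Sigma$-types, and so do quotients.

One case is outside the classification. Our streams and M-types require the
labels to form a set, and $\UIP$ removes this requirement. We do not know
whether $\PP+\Ext$ alone has a stream type over an arbitrary type. The models of
Section~\ref{sec:models} cannot decide this, since every type is a set in both.

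\appendix
\section{Soundness of the Models}
\label{app:sound}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
We first check that the type formers preserve admissibility. The PERs
$[\varphi]$ are admissible in both models, and so is the intersection of a
non-empty family of admissible PERs. In $\mathcal I$, products over types and
$\Sigma$-types are contained in the identity by definition. In $\mathcal J$, let
$(f,f')$ and $(g,g')$ lie in $\Pi x:A.\,B$, and let $d\sim_Ad'$. Then
$(f\cup g)\,d=f\,d\cup g\,d$ is related to $f'\,d'\cup g'\,d'=(f'\cup g')\,d'$,
because $B$ is admissible at $d$.

We regard the interpretation as a partial function on expressions, with term
variables and constructor variables kept apart. Structural induction shows that
substituting an expression with a defined value has the same effect as updating
the valuation. It follows that a reduction step preserves the interpretation
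whenever it is defined. For a step inside a term, this is because the erasure
changes by a $\beta$-conversion. For a constructor redex, it is the substitution
property. The reduction rules are orthogonal and hence confluent. So convertible
expressions with defined interpretations have the same interpretation.

Call valuations $\rho,\rho'$ \emph{related over $\Gamma$} if
$\rho(\alpha)=\rho'(\alpha)\in\sem K_\rho$ for each $\alpha:K$ in $\Gamma$, and
$(\rho(x),\rho'(x))\in\sem A_\rho$ for each $x:A$ in $\Gamma$. A valuation of
$\Gamma$ is one that is related to itself. For related $\rho,\rho'$ we prove the
following by induction on derivations.
\begin{enumerate}
\item If $\Gamma\vdash K:\square$, then $\sem K_\rho=\sem K_{\rho'}$ is a
  non-empty set.
\item If $\Gamma\vdash P:K$ for a kind $K$, then
  $\sem P_\rho=\sem P_{\rho'}\in\sem K_\rho$.
\item If $\Gamma\vdash t:A$ for a type $A$, then
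  $(\sem t_\rho,\sem t_{\rho'})\in\sem A_\rho$.
\end{enumerate}
The rules for kinds, variables, weakening, and abstraction and application of
constructors follow directly from the definitions and the substitution property.
The same holds for application of terms and for abstraction of a term over a
constructor. Type formation and conversion were treated above. For abstraction
of a term over a term variable, we must also show that the two values are
related by $E$. This is vacuous in $\mathcal J$. In $\mathcal I$ it holds because
related valuations agree on $\Gamma$.

It remains to check the extensions.
\begin{itemize}
\item \emph{$\Id$ and $\UIP$.} If $p\in|\Id_A(a,a')|$, then $a\sim_Aa'$ and
  $p=\II$. So $P\,a'\,p$ and $P\,a\,\mathsf{refl}$ are the same PER, which
  validates $J$. The rules for $\mathsf{refl}$ and $\mathsf{uip}$ are immediate.
\item \emph{$\Sigma$ in $\mathcal I$.} Every element of a $\Sigma$-type is of the
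  form $\langle d,e\rangle$. This validates pairing and the projections, and shows
  that $(\pi_1u,\pi_2u)$ and $u$ have the same value. So $\II$ inhabits the type of
  $\eta(u)$.
\item \emph{$\Ext$ in $\mathcal J$.} We use Lemma~\ref{lem:logic}(1), whose proof
  needs only the definition of the interpretation. Suppose that
  $\Pi x:D.\;f\,x=g\,x$ is inhabited. If $D$ is a kind, then $f$ and $g$ are
  related in every instance of $B$, and so in their intersection. If $D$ is a
  type and $d\sim_Dd'$, then $f\,d$ is related to $f\,d'$, which is related to
  $g\,d'$. As $E$ is total, $f$ and $g$ are related in the product. In both cases
  $\II$ inhabits $f=g$. \qedhere
\end{itemize}
\end{proof}

\end{document}
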